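\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On isoparametric hypersurfaces of products of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the isoparametric hypersurfaces, complete or not, of any product of round spheres of dimensions at least two and arbitrary radii, provided that at most one factor has dimension seven. In particular the problem is solved in $\s^n\times\s^m$ for all $(n,m)\neq(7,7)$. Without the restriction on seven-dimensional factors, we prove that these hypersurfaces are algebraic and do not depend on the radii.
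\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected hypersurface of a Riemannian manifold $N$. Consider the following conditions:
\begin{enumerate}
\item $M$ is \emph{locally homogeneous}: its germs at any two points are congruent in $N$.
\item $M$ is open in a regular level of a function $F:N\to\R$ for which $|\nabla F|^2$ and $\Delta F$ are functions of $F$.
\item $M$ is \emph{isoparametric}: locally, $M$ and its nearby parallel hypersurfaces have constant mean curvature.
\end{enumerate}
The third condition is the weakest. When $N$ is a sphere, M\"unzner [M] showed that it implies the second one, with $F$ a polynomial.

Urbano [U] proved that the isoparametric hypersurfaces of $\s^2\times\s^2$ are, up to congruence, the open subsets of $\s^1(r)\times\s^2$ and of the levels of $\ip xy$. His theorem has since been extended to most products of two space forms, see [GMY], [LP] and the references in [CLY]. Chen, Liu and Yang [CLY] leave aside only $\mathbb H^n\times\mathbb H^m$, which is treated in [LTY], and $\s^n\times\s^m$.

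For spheres, the closest work is that of T. Wang [W] on $\s^n\times\s^n$. He shows that the non-trivial isoparametric foliations are given by polynomials of bidegree $(g,g)$, $g\in\{1,2,3,4,6\}$, and he treats $g=1,2$. This gives a classification for $n=3$ and for even $n\neq4$. To our knowledge, the degrees $g\geq3$, factors of different dimensions, and products of three or more spheres have remained open.

In this paper $N=\s^{n_1}\times\dots\times\s^{n_k}$, where $n_j\geq2$ and the factors have arbitrary radii. Section 3 describes five families of polynomials, (E1)--(E5), whose levels are isoparametric. The main result, Corollary~\ref{co:main}, says that nothing else occurs:
\begin{quote}
{\it Suppose that at most one factor of $N$ has dimension $7$. Then every isoparametric hypersurface of $N$ is congruent to an open subset of $M'\times N'$, where $M'$ is an isoparametric hypersurface of one factor or a regular level of one of {\rm(E1)--(E5)}, and $N'$ is the product of the remaining factors.}
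\end{quote}
For two factors, Theorems~\ref{te:different} and~\ref{te:equal} give in particular:
\begin{quote}
\begin{enumerate}
\item {\it If $n>m$, the isoparametric hypersurfaces of $\s^n\times\s^m$ which are not products are the open subsets of the tubes over the graphs of the Hopf maps $\s^3\to\s^2$, $\s^7\to\s^4$, $\s^{15}\to\s^8$.}
\item {\it In $\s^n\times\s^n$, each of the bidegrees $(3,3)$, $(4,4)$, $(6,6)$ occurs if and only if $n=7$.}
\end{enumerate}
\end{quote}
The starting point is Theorem~\ref{te:algebraic}, which extends M\"unzner's theorem to every $N$. As in [U], we study the Jacobian of the normal flow, but we use its highest frequency instead of its Taylor coefficients. For two factors, the first step of that proof is the constancy of the angle function, known from [LP] and [CLY]. The rest of the paper is mostly topological. The ideas of passing to projective space and of using homotopy fibres come from Abresch [Ab] and Grove--Halperin [GH].

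One case is not settled. Octonion multiplication produces further examples in $(\s^7)^k$ and $(\s^7)^k\times\s^4$, $k\geq2$. We prove that all examples outside our list come from these products, but we do not classify them.

\section{Preliminaries}

We regard $N$ as a product of unit spheres $\s^{n_j}\subset\R^{n_j+1}$, with the metric of the $j$-th factor divided by a constant $c_j>0$. The Levi-Civita connection does not depend on the $c_j$. Norms, Hessians, partial gradients $\nabla_j$ and partial Laplacians $\Delta_j$ refer to the unit spheres.

A \emph{Cartan--M\"unzner (CM) polynomial} on $N$ is a polynomial $F(x_1,\dots,x_k)$, homogeneous of degree $g_j\geq1$ in $x_j$, for which there are integers $m_\pm\geq1$ such that, on $N$ and for every $j$,
\begin{equation}\label{CM}
\begin{gathered}
2(n_j-1)=g_j(m_++m_-),\qquad |\nabla_jF|^2=g_j^2(1-F^2),\\
2\Delta_jF=g_j^2\big(m_--m_+-(m_++m_-+2)F\big).
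\end{gathered}
\end{equation}
Its regular levels are isoparametric for all radii. Fixing some of the variables gives a CM polynomial in the others, called a \emph{slice}. Two CM polynomials are \emph{equivalent} if they agree up to sign, orthogonal changes of each variable, and the order of the variables. We write $M_0=F^{-1}(0)$ and $M_\pm=F^{-1}(\pm1)$.

A \emph{Clifford system} is a family of symmetric matrices $P_0,\dots,P_m$ on $\R^{2l}$ with $P_iP_j+P_jP_i=2\delta_{ij}$. It is a direct sum of irreducible ones. These are unique up to conjugation and a common sign, and have $l=\delta(m)$, where $\delta(1),\dots,\delta(8)=1,2,4,4,8,8,8,8$ and $\delta(m+8)=16\delta(m)$.

We use the following results on a single sphere $\s^n$ (see also [CR]).

\smallskip
(S1) [M]. An isoparametric hypersurface with $g$ distinct principal curvatures lies in a level of a CM polynomial $f$ of degree $g\in\{1,2,3,4,6\}$, and conversely. Along a normal geodesic the focal points are spaced by $\pi/g$. They lie alternately in $Y_\pm=f^{-1}(\pm1)$ and have multiplicities $m_\pm$, which are equal if $g$ is odd. The $Y_\pm$ are connected submanifolds of codimension $m_\pm+1$, and $Y_0=f^{-1}(0)$ divides $\s^n$ into their normal disc bundles. Finally, $H^*(Y_+;\Z_2)$ has a basis of $g$ elements, of degrees $0,\ m_-,\ m_-+m_+,\ 2m_-+m_+,\dots$

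(S2) [C]. If $g=3$, then $n=4,7,13,25$, and $f$ is congruent to a fixed multiple of $\tr y^3$ on the traceless Hermitian $3\times3$ matrices over $\R,\mathbb C,\mathbb H,\mathbb O$. Its stabilizer in $O(n+1)$ is the automorphism group of the Jordan algebra, which is $SO(3)$, $Sp(3)/\pm1$, $F_4$ for $n=4,13,25$.

(S3) [CCJ], [I], [Ch]. If $g=4$, then either $\{m_+,m_-\}$ is $\{2,2\}$ or $\{4,5\}$, or $\pm f=|y|^4-2\sum\ip{P_iy}y^2$ for a Clifford system. This last polynomial has $(m_+,m_-)=(m,l-m-1)$, and its $Y_-$ is the sphere bundle of the bundle of $+1$-eigenspaces over $\s^m=\{\sum t_iP_i:|t|=1\}$. The families $(5,2)$ and $(6,1)$ are congruent to the families $(2,5)$ and $(1,6)$ [FKM].

(S4) [Ab]. If $g=6$, then $m_+=m_-\in\{1,2\}$.

\smallskip
From now on cohomology has $\Z_2$ coefficients, $\xi$ is the tautological line bundle of $\RP^r$, and $a=w_1(\xi)$. Besides Bott periodicity and Serre's finiteness theorem, we need these results of Adams [A1], [A2].

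\smallskip
(T1) The class $\xi-1$ has order $2^{\varphi(r)}$ in $KO(\RP^r)$, where $\varphi(r)$ counts the $s\in\{1,\dots,r\}$ with $s\equiv0,1,2,4\pmod 8$. Its complexification has order $2^{\lfloor r/2\rfloor}$.

(T2) If $n\neq1,3,7$, the Whitehead square of the identity of $\s^n$ is non-zero. If $n$ is also odd, the image of $\pi_n(SO(n+1))\to\pi_n(\s^n)$ is $2\Z$.

(T3) $\s^n$ has at most $\rho(n+1)-1$ independent vector fields, where $\rho$ is the Radon--Hurwitz number. Note that $\rho(n+1)<2(n+1)/3$ for $n\neq1,3,7$.

\smallskip
Let $u$ be a function on an open subset of $N$, with Hessian $S$, such that all $b_j=|\nabla_ju|$ are positive. Put $e_j=\nabla_ju/b_j$, let $W_j=e_j^\perp\subset T\s^{n_j}$, and define
\[
\Phi_s(x)=(\cos s_j\,x_j+\sin s_j\,e_j(x))_{j},\qquad s\in\R^k.
\]
Differentiation gives
\begin{equation}\label{be}
\nabla b_j=Se_j,\qquad \nabla_ve_j=b_j^{-1}(Sv)_{W_j}.
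\end{equation}
If the $b_j$ are constant, then $\nabla_{e_i}e_j=0$ for all $i,j$. In that case $\Phi_s$ is, for small $s$, the joint flow of the commuting fields $e_j$, and
\begin{equation}\label{flow}
u\circ\Phi_s=u+b\cdot s.
\end{equation}

\begin{lemma}\label{le:bundle}
Let $F$ be a CM polynomial, and define $\Phi_s$ using $\theta=\arccos F$.
\begin{enumerate}
\item $F\circ\Phi_s=\cos(\theta+\sum g_js_j)$ on $\{|F|<1\}$, for all $s$.
\item $M_\pm$ is a submanifold of codimension $m_\pm+1$, transverse to every factor. So forgetting one variable makes $M_\pm$ a fibre bundle, whose fibres are the focal submanifolds of the slices.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from \eqref{flow} and analyticity in $s$. By [Wa], the extremal sets of an isoparametric function are submanifolds, with the kernel of the Hessian as tangent space. By \eqref{CM}, the only non-zero eigenvalue of the Hessian on $M_\pm$ is $\mp\sum g_j^2$, and its multiplicity is $m_\pm+1$. The Hessian of each slice has this same rank, which gives transversality.
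\end{proof}

\section{Examples}

The examples below are known or follow at once from classical constructions. Equations \eqref{CM} are checked one variable at a time. In (E1)--(E5), each such slice is a unit linear form or the quadratic form of a symmetric involution.

\subsection{Two factors}
For $n=2,4,8$, a Clifford system $P_0,\dots,P_n$ on $\R^{2n}$ defines the Hopf map $h:\s^{2n-1}\to\s^n$, $h(x)=(\ip{P_ix}x)_i$. No such system exists for other $n\geq2$. We have the following CM polynomials.
\begin{itemize}
\item[(E1)] $\ip xy$ on $\s^n\times\s^n$ ([QT], [U]).
\item[(E2)] $2\sum_{i=1}^p\ip{A_ix}y^2-|x|^2|y|^2$ on $\s^n\times\s^n$, where $2\leq p\leq n-1$ and $A_i^TA_j+A_j^TA_i=2\delta_{ij}$ ([Cu], [W]).
\item[(E3)] $\ip{h(x)}y$ on $\s^{2n-1}\times\s^n$, $n=2,4,8$.
\item[(E4)] $\ip{h(x)}{h(y)}$ on $\s^{15}\times\s^{15}$.
\end{itemize}
The levels of (E1) are orbits of $SO(n+1)$. Those of (E3) are the tubes over the graph of $h$, and are orbits of $U(2)$, $Sp(2)$ and $Spin(9)$.

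\begin{remark}\label{re:hopf}
For the complex and quaternionic Hopf maps, $\ip{h(x)}{h(y)}=2|\ip xy_{\mathbb K}|^2-1$ is of type (E2). But (E4) is not equivalent to any (E2). Otherwise the complex structure $A_1^{-1}A_2$ would preserve the lines $\{(w,cw)\}$ and $\{(0,w)\}$ of $\mathbb O^2$. A linear map preserving them is $(B,B)$ with $B(cw)=cB(w)$. So $B$ is right multiplication by an element which associates with all octonions, that is, by a real number. Hence (E4) has to be added to the list for bidegree $(2,2)$ in [W, Theorem (C)]. We prove that case independently below.
\end{remark}

\subsection{Quaternionic products}
View $\s^3\subset\mathbb H$ and $\s^2\subset\operatorname{Im}\mathbb H$, and let $q=x_1\cdots x_r$ with $x_j\in\s^3$.
\begin{itemize}
\item[(E5)] $\operatorname{Re}q$ and $\ip{q\alpha\bar q}\beta$, where each of $\alpha,\beta$ is either a fixed point of $\s^2$ or the variable of its own additional factor $\s^2$.
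\end{itemize}
The levels are homogeneous under the maps $x_j\mapsto p_{j-1}x_j\bar p_j$, $\alpha\mapsto p_r\alpha\bar p_r$, $\beta\mapsto p_0\beta\bar p_0$, with $p_j\in\s^3$. Here we require $p_0=p_r$ for $\operatorname{Re}q$, and that $\alpha$ or $\beta$ be preserved when it is a constant. Compare the expansion of factors in [K].

\subsection{Octonionic products}\label{ss:oct}
Let $q$ be a product of unit octonions $x_1,\dots,x_k$, with any bracketing. Then $\ip{h(q)}y$ is a CM polynomial on $(\s^7)^k\times\s^4$. So is $f(q)$ on $(\s^7)^k$, for any CM polynomial $f$ on $\s^7$. All the degrees $1,2,3,4,6$ occur for $f$.

\section{Isoparametric hypersurfaces are algebraic}

\begin{theorem}\label{te:algebraic}
Every connected isoparametric hypersurface $M$ of $N$ is open in a regular level of a CM polynomial in some of the variables. In particular, $M$ extends to a compact hypersurface which is isoparametric for every choice of radii.
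\end{theorem}
\begin{proof}
Choose $x_0\in M$ where the normal has the largest number of non-zero components, and let $u$ be the signed distance to $M$ near $x_0$. The $b_j$ are constant along normal geodesics, so each is either positive or identically zero near $x_0$. We discard the factors of the second kind. By hypothesis,
\[
\sum c_jb_j^2=1,\qquad \sum c_j\Delta_ju=\lambda(u)
\]
for some function $\lambda$. Split the tangent space as $T_0\oplus T_1$, with $T_0=\operatorname{span}\{e_j\}$ and $T_1=\bigoplus W_j$, and write $S_{00},S_{01},S_{10},S_{11}$ for the blocks of $S$. Let $C=\diag(c_j)$ on $T_0$. A $k$-tuple such as $b$ also denotes the operator equal to $b_j$ on $W_j$ and to $0$ on $T_0$.

\emph{Step 1: the $b_j$ are constant.} Put $\tau_j=c_jb_j$. By the Jacobi equation, the Jacobian at $x$ of the gradient flow of $u$ in $N$ is
\[
D_x(t)=\det\begin{pmatrix}1+tCS_{00}&tCS_{01}\\ b^{-1}\sin(t\tau)S_{10}&\cos(t\tau)+b^{-1}\sin(t\tau)S_{11}\end{pmatrix}.
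\]
The gradient has divergence $\lambda(u)$. So, with $D=D_{x_0}$,
\begin{equation}\label{D}
D_x(t)=D(u(x)+t)/D(u(x))
\end{equation}
for small $t$, and hence for all $t$. Now $D_x$ is a sum of exponentials with polynomial coefficients. Its highest frequency is $\omega=\sum(n_j-1)\tau_j$, and the coefficient of $e^{\ii\omega t}$ is a non-zero multiple of
\[
p_x(t)=\det(1+tCB),\qquad B=S_{00}-S_{01}(S_{11}+\ii b)^{-1}S_{10}.
\]
Here $S_{11}+\ii b$ is invertible because $S_{11}$ is symmetric and $b>0$. By \eqref{D}, $\omega$ is constant and, with $p=p_{x_0}$,
\begin{equation}\label{p}
p_x(t)=p(u(x)+t)/p(u(x)),\qquad \tr(CB)=(p'/p)(u).
\end{equation}

Let $Z=\sum(n_j-1)c_je_j$. By \eqref{be}, $SZ=\nabla\omega=0$. So along $Z$ the $b_j$ are constant and the $e_j$ are parallel. Also $\nabla_vZ=\Lambda Sv$, where $\Lambda_j=(n_j-1)c_j/b_j$. The Ricci identity reads $(\nabla_vS)Z-(\nabla_ZS)v=R(v,Z)\nabla u=\Lambda b^2v$. Differentiating $SZ=0$ therefore gives
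\[
\nabla_ZS=-S\Lambda S-\Lambda b^2.
\]
Define $Yv=v-(S_{11}+\ii b)^{-1}S_{10}v$ for $v\in T_0$. Then $B=Y^T(S+\ii b)Y$, the map $(S+\ii b)Y$ takes values in $T_0\otimes\mathbb C$, and $\nabla_ZY$ takes values in $T_1\otimes\mathbb C$. The $T_1$-component of $SY$ is $-\ii bY$, so
\[
\nabla_ZB=Y^T(\nabla_ZS)Y=Y^T\Lambda b^2Y-Y^T\Lambda b^2Y=0.
\]
But $Zu=\omega>0$. By \eqref{p}, $p'/p$ is constant on an interval, so the polynomial $p$ is constant. Thus $p_x=1$, and $CB$ is nilpotent.

The imaginary part of $-(S_{11}+\ii b)^{-1}$ is positive definite, so $\operatorname{Im}\tr(CB)=0$ forces $S_{10}=0$. Then $CS_{00}$ is nilpotent and diagonalizable, so $S_{00}=0$. Hence $\nabla b_j=Se_j=0$.

\emph{Step 2: the slices are isoparametric.} The Jacobian of $\Phi_s$ is now
\[
J_x(s)=\det(\cos s+b^{-1}\sin s\,S_{11}),
\]
and $D_x(t)=J_x(t\tau)$. The chain rule, \eqref{flow} and \eqref{D} give
\[
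J_x(s+t\tau)\,D_x(b\cdot s)=J_x(s)\,D_x(b\cdot s+t),
\]
first near zero and then for all $(s,t)$. Comparing the coefficients of $e^{\ii\omega t}$,
\[
e^{\ii\sum(n_j-1)s_j}D_x(b\cdot s)=e^{\ii\omega\, b\cdot s}J_x(s).
\]
Both $D_x$ and $J_x$ are positive near zero, so $J_x(s)=D_x(b\cdot s)$. Differentiating at $s=0$ we get $\Delta_ju=b_j^2\lambda(u)$. Hence the levels of $u$ in each slice are isoparametric in $\s^{n_j}$. Their focal distances, with multiplicities, are the zeros of $s_j\mapsto D_x(b_js_j)$.

\emph{Step 3: the polynomial.} By (S1), the zeros of $D$ form an arithmetic progression. Let $t_+<0<t_-$ be consecutive zeros, let $m_\pm$ be their orders, and put
\[
F=\cos\frac{\pi(u-t_+)}{t_--t_+}.
\]
By (S1) again, every slice of $F$ in $x_j$ is a CM polynomial with multiplicities $m_\pm$ and degree $g_j=\pi b_j/(t_--t_+)$. A function on a product which lies, in each variable, in a fixed finite-dimensional space belongs to the tensor product of these spaces. So near $x_0$, $F$ is a multihomogeneous polynomial. Equations \eqref{CM} hold on an open set, hence everywhere. Finally, $M$ is analytic because its mean curvature is constant, so $F$ is constant on all of $M$.
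\end{proof}

\section{Products of two spheres}

If $F(x,y)$ is even in $x$, a bar denotes the quotient by $x\mapsto-x$.

\subsection{Factors of different dimensions}
For even $n\geq4$, the cohomology of the unit tangent bundle $U\s^n$ has a basis $1,e,v,ev$. Here $v$ comes from the generator of $H^n(\s^n)$, and $e$ restricts to the generator of the fibre $\s^{n-1}$. Since the Euler number is $2$ and $H^{2n-2}(U\s^n)=0$,
\begin{equation}\label{ev}
Sq^1e=v,\qquad e^2=0.
\end{equation}

\begin{theorem}\label{te:different}
Every CM polynomial on $\s^{n'}\times\s^n$ with $n'>n$ is equivalent to {\rm(E3)}.
\end{theorem}
\begin{proof}
Let $X_+\subset\s^{n'}$ and $Y_+\subset\s^n$ be focal submanifolds of slices. By Lemma~\ref{le:bundle}, the inclusion $M_+\to\s^{n'}\times\s^n$ has the same homotopy fibre as $X_+\to\s^{n'}$ and as $Y_+\to\s^n$. These two maps are null-homotopic, so
\[
X_+\times\Omega\s^{n'}\simeq Y_+\times\Omega\s^n.
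\]
The left side has a non-zero rational spherical homology class of degree $n'-1$. A spherical class in a product is the sum of its projections, and $\dim Y_+<n'-1$. Hence $\pi_{n'}(\s^n)$ is infinite. By Serre's theorem $n$ is even and $n'=2n-1$. So the bidegree is $(2g,g)$ with $g\in\{1,2,3\}$.

If $g=1$, then $F=\sum y_i\ip{P_ix}x$ for a Clifford system $P_0,\dots,P_n$ on $\R^{2n}$, which is (E3). Assume $g\in\{2,3\}$, so that $n\geq4$. We describe $\bar M_0$ and $\bar M_\pm$ as bundles over $\RP^{2n-1}$, whose cohomology is $A=\Z_2[a]/(a^{2n})$.

If $g=2$, the eigenspaces of $F(x,\cdot)$ split the trivial bundle $\R^{n+1}$ as $E_+\oplus E_-$, both of rank at least $2$. Since $w(E_+)w(E_-)=1$ and $n+1<2n$, we have $w(E_\pm)=1$. Here $\bar M_\pm$ is the sphere bundle of $E_\pm$, and $\bar M_0$ is their fibre product.

If $g=3$, then $n=4$. By (S2) the trivial bundle $\R^5$ is $\operatorname{Sym}^2_0V$ for an oriented bundle $V$ of rank $3$. The splitting principle gives $w(V)=w(\operatorname{Sym}_0^2V)=1$. Here $\bar M_\pm$ are copies of the projective bundle of $V$, and $\bar M_0$ is its flag bundle. With $t_\pm$ the tautological classes,
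\[
H^*(\bar M_0)=A[t_+,t_-]/(t_+^2+t_+t_-+t_-^2,\ t_+^3).
\]

In both cases the $H^*(\bar M_\pm)$ are free $A$-modules of rank $g$. They inject into $H^*(\bar M_0)$, where their intersection is $A$. We reach a contradiction by computing $v$ on $\bar M_0$ in two ways.

\emph{First, $v\neq0$.} By (S1), $H^*(X_+)$ has a basis in degrees $d_0<\dots<d_{2g-1}$, with $d_{i+g}-d_i=n-1$. Decompose $H^*(\bar X_+)$ into graded cyclic $\Z_2[a]$-modules. By the Gysin sequence of the double cover, a summand extending from degree $s$ to degree $t$ contributes two classes to $H^*(X_+)$, of degrees $s$ and $t$. So there are $g$ summands, and
\[
\dim H^*(\bar X_+)\leq g+\sum_{i<g}(d_{i+g}-d_i)=gn.
\]
But $\dim H^*(\bar M_+)=2gn$. So the spectral sequence of $\bar X_+\to\bar M_+\to\s^n$ degenerates. Therefore $v\neq0$ on $\bar M_+$, and hence on $\bar M_0$.

\emph{Second, $v=0$.} Pull back $e$ by the map $(y,e_2):\bar M_0\to U\s^n$. Over $\bar M_\pm$ we have $T\s^n=T_\pm\oplus\nu_\pm$, the tangent and normal bundles of the fibres $Y_\pm$. The projection $\pi_\pm:\bar M_0\to\bar M_\pm$ is the sphere bundle of $\nu_\pm$. Inside the sphere bundle of $T_\pm\oplus\nu_\pm$, it is dual to $w_{\rm top}(T_\pm)$. So integration along the fibre gives
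\[
(\pi_\pm)_*e=w_{\rm top}(T_\pm).
\]
If $g=2$ this vanishes, as $T_\pm\oplus\R=E_\pm$, and we put $z=0$. If $g=3$ it equals $t_\pm^2$, and we put $z=t_+^2t_-=t_+t_-^2$. In both cases $(\pi_\pm)_*(e+z)=0$, $z^2=0$ and $Sq^1z=0$. By the Gysin sequences $e+z$ comes from both $\bar M_+$ and $\bar M_-$, so it is a multiple of $a^{n-1}$. Its square vanishes by \eqref{ev}, while $a^{2n-2}\neq0$. Hence $e=z$ and $v=Sq^1z=0$.
\end{proof}

\subsection{Factors of the same dimension}
Let $F$ be a CM polynomial of bidegree $(g,g)$ on $\s^n\times\s^n$. Let $f$ be a slice, with levels $Y_0$ and $Y_\pm$. The next two lemmas give obstructions for $f$.

\begin{lemma}\label{le:trivial}
If $g$ is even, then $(n+1)\xi$ is stably trivial on $\bar Y_0=Y_0/\pm1$. In particular $2^{\varphi(\mu)}$ divides $n+1$, where $\mu=\min(m_+,m_-)$.
\end{lemma}
\begin{proof}
By symmetry, let $f$ be a slice in $x$. For $0\leq i<g$ put $s_i=(i+\frac12)\pi/g$. By Lemma~\ref{le:bundle}(1), the maps $\Phi_{(s_i,0)}$ and $\Phi_{(0,s_i)}$ send $\bar M_0$ to the same $\bar M_\pm$, and are homotopic there through the maps $\Phi_{(s_i-s,s)}$. By Lemma~\ref{le:bundle}(2), the normal bundle of $\bar M_\pm$ can be computed within either factor. By parallel transport, its two pull-backs are $\mathcal D_i\oplus\R$ and $\mathcal D_i'\oplus\R$, where $\mathcal D_i\subset T\RP^n$ and $\mathcal D_i'\subset T\s^n$ are the principal spaces of the two slices with focal distance $s_i$. So these bundles are isomorphic. Summing over $i$, we find that $T\RP^n$ and $T\s^n$ are stably isomorphic over $\bar M_0$. This proves the first claim.

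A generic linear $\RP^\mu$ misses $\bar Y_+\cup\bar Y_-$, so it deforms into $\bar Y_0$. Now apply (T1).
\end{proof}

Let $K$ be the identity component of the stabilizer of $f$. As $\dim Y_+\leq n-2$, evaluation at a point $y_0\in Y_+$ defines a homomorphism
\[
d:\pi_n(SO(n+1),K)\to H_n(\s^n,Y_+;\Z)=\Z.
\]

\begin{lemma}\label{le:degree}
If all the slices $F(x,\cdot)$ are congruent to $f=F(x_0,\cdot)$, then $d$ is onto.
\end{lemma}
\begin{proof}
The family of slices lifts to a map $\s^n\to SO(n+1)/K$. Writing $\s^n=D^n/\partial D^n$, we obtain $\kappa:(D^n,\partial D^n)\to(SO(n+1),K)$ with $F(x,\kappa(x)y)=f(y)$. In integral homology, the disc $x\mapsto(x,\kappa(x)y_0)$ generates $H_n(M_+,\{x_0\}\times Y_+)\cong H_n(M_+)$. The second projection $M_+\to\s^n$ is onto in $H_n$, since it is a bundle whose fibre has dimension at most $n-2$. So $d(\kappa)=\pm1$.
\end{proof}

\begin{lemma}\label{le:even}
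Let $n\neq1,3,7$ be odd, with $\pi_{n-1}(SO(n+1))=0$. Suppose that a connected subgroup $H\subset K$ acts on $\R^{n+1}$ as $c\geq2$ copies of one representation of dimension $r\geq2$. Then $d$ is even on the image of $\pi_n(SO(n+1),H)$.
\end{lemma}
\begin{proof}
The group $H$ lies in the diagonal of $\Pi=SO(r)^c$. An orbit $\Pi y\subset\s^n$ either has codimension at least $2$ or is a hypersurface $\s^{r-1}\times\s^{r-1}$. So every map $\s^{n-1}\to\Pi y$ is null-homologous. Thus, for $\kappa\in\pi_n(SO(n+1),\Pi)$, the map $x\mapsto\kappa(x)y$ has the same degree $d'(\kappa)$ at all points outside $\Pi y$. By continuity $d'$ does not depend on $y$. Taking $y=y_0$ shows that $d'=d$ on classes coming from $H$.

By (T2), $d'$ induces a homomorphism $\pi_{n-1}(SO(r))^c\to\Z_2$. It is invariant under permutations of the blocks, since conjugation by an orthogonal matrix changes degrees at most by a sign. So its value on $(\gamma,\dots,\gamma)$ is $c$ times its value on $(\gamma,0,\dots,0)$.

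Suppose that this product is odd. Then $c\geq3$. Taking $y$ in the last block, we see that the image of $\pi_n(SO(n+1)/SO(r))\to\pi_n(\s^n)$ contains an odd integer. It also contains $2$, so this Stiefel fibration has a section. Then $\s^n$ has $n-r$ independent vector fields, with $r\leq(n+1)/3$. This contradicts (T3).
\end{proof}

\begin{theorem}\label{te:equal}
Let $F$ be a CM polynomial of bidegree $(g,g)$ on $\s^n\times\s^n$.
\begin{enumerate}
\item If $g\leq2$, then $F$ is equivalent to {\rm(E1)}, {\rm(E2)} or {\rm(E4)}.
\item If $g\geq3$, then $n=7$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Case $g=1$.} Here $F=\ip{Ax}y$ with $A$ orthogonal.

\emph{Case $g=2$.} Put $l=n+1$ and $F=2Q-|x|^2|y|^2$. The slices of $Q$ are the quadratic forms of orthogonal projections of rank $p=m_-+1$. Changing the sign of $F$, we assume $2\leq p\leq l/2$. For $z=(x,y)\in\R^{2l}$ let
\[
G(z)=(|x|^2-|y|^2)^2+4Q(x,y).
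\]
With Euclidean derivatives, $|\nabla_xQ|^2=4|y|^2Q$ and $\Delta_xQ=2p|y|^2$, and symmetrically in $y$. Hence $|\nabla G|^2=16|z|^2G$ and $\Delta G=8(p+1)|z|^2$. This says that $|z|^4-2G$ is a CM quartic on $\s^{2l-1}$ with multiplicities $(p,l-p-1)$. The exceptional pairs in (S3) would give $(l,p)=(5,2)$, $(10,4)$ or $(10,5)$. These are excluded because $2^{\varphi(p-1)}$ divides $l$, by Lemma~\ref{le:trivial}. So $|z|^4-G$ or $G$ equals $\sum\ip{P_iz}z^2$ for a Clifford system.

The polynomial $|z|^4-G=4(|x|^2|y|^2-Q)$ vanishes when $x=0$ or $y=0$. So in the first case the $P_i$ are off-diagonal, and $-F$ is of type (E2).

In the second case the system is $P_0,\dots,P_p$. Let $L=\R^l\times\{0\}$. The map $z\mapsto\sum\ip{P_iz}zP_i$ sends the unit sphere of $L$ to the sphere $\s^p$ of the system. Its fibre over $P$ is the unit sphere of $L_P=L\cap\ker(P-1)$. If the map is constant, we may take $P_0=\diag(1,-1)$. The other $P_i$ are then off-diagonal, and $F$ is of type (E2).

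Otherwise let $r\geq1$ be its maximal rank. There are two different $L_P$ of dimension $l-r$, and they meet trivially. As $r\leq p\leq l/2$, this forces $r=p=l/2$. Let $B_P$ be the compression of $P$ to $L$. Then $B_P-1$ has rank at most $l/2$ on an open subset of $\s^p$, and so on all of $\s^p$ by analyticity. Applying this to $\pm P$ shows that $B_P$ is an involution, so $P$ preserves $L$. Thus the system is a sum of two systems on $\R^{2p}$. Therefore $p\in\{2,4,8\}$ and, up to equivalence, $F=\ip{h(x)}{h(y)}$. By Remark~\ref{re:hopf}, this is (E2) or (E4).

\emph{Case $g=6$.} By (S4), either $n=7$, or $n=13$ and $\mu=2$. Lemma~\ref{le:trivial} excludes the latter.

\emph{Case $g=3$.} Since $F(-x,-y)=F(x,y)$, the structure group of $(n+1)\xi$ over $\RP^n$ reduces to the stabilizer in (S2). This excludes $n=4$, because $w_1(5\xi)\neq0$. It also excludes $n=25$, because $w_2(26\xi)\neq0$ and $F_4$ is simply connected.

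Let $n=13$. By Bott periodicity, every element of $\pi_{12}(K)=\pi_{12}(Sp(3))=\Z_2$ factors through the Hopf class $\eta:\s^{12}\to\s^{11}$. So every $\kappa\in\pi_{13}(SO(14),K)$ factors through the pair $(\s^{11}\cup_\eta D^{13},\s^{11})$. The standard classes $z_j\in H^j(SO(14))$ satisfy $Sq^iz_j=\binom jiz_{i+j}$, and $z_{13}$ is the pull-back of the generator of $H^{13}(\s^{13})$ [SE, Ch.~IV]. Hence $z_{13}=Sq^2Sq^4z_7$ vanishes on $\s^{11}\cup_\eta D^{13}$. So $d(\kappa)$ is even, contradicting Lemma~\ref{le:degree}.

\emph{Case $g=4$.} Suppose $n\neq7$. Lemma~\ref{le:trivial} excludes the multiplicities $\{2,2\}$ and $\{4,5\}$, where $n+1=10$ and $20$. By (S3), the slices $F(x,\cdot)$ then lie in finitely many compact $O(n+1)$-orbits, hence in one. We may assume that
\[
f=|y|^4-2\sum_{i=0}^m\ip{P_iy}y^2,\qquad n+1=2l,\qquad l=c\,\delta(m),
\]
with $(m,m_-)\neq(5,2),(6,1)$. The normal field $P_0y$ gives an odd map $Y_+\to Y_0$. So, by Lemma~\ref{le:trivial},
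\begin{equation}\label{plus}
2l\xi\ \text{ is stably trivial on }\ \RP^n\setminus\bar Y_-\simeq\bar Y_+.
\end{equation}
This set contains a linear $\RP^{m_-}$, so
\begin{equation}\label{div}
2^{\varphi(l-m-1)}\ \text{ divides }\ 2l.
\end{equation}

\emph{First suppose $c=1$.} Then $m\geq9$. If $m\geq10$, then $l\geq32$ and $l-m-1\geq l/2$. So $2^{\varphi(l-m-1)}\geq2^{l/4}>2l$, contradicting \eqref{div}.

If $m=9$, then $n=31$, and $Y_-$ is the sphere bundle of a bundle of rank $16$ over $\s^9$. Its two complex half-spinor bundles have rank $128$, and they are trivial because $\pi_8(U(128))=0$. Clifford multiplication by $y\in Y_-$ is an isomorphism between them which is odd in $y$. So $\sigma=\xi\otimes\mathbb C-1$ satisfies $128\sigma=0$ on $\bar Y_-\simeq\RP^{31}\setminus\bar Y_+$. By \eqref{plus}, $32\sigma=0$ on $\RP^{31}\setminus\bar Y_-$. These two open sets cover $\RP^{31}$, so the product $2^{12}\sigma^2=-2^{13}\sigma$ vanishes on $\RP^{31}$. But $\sigma$ has order $2^{15}$ by (T1).

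\emph{Now suppose $c\geq2$.} Then $l\geq2m$. We first check that $K$ preserves $V=\operatorname{span}\{P_i\}$. Contraction with the Hessian of $\sum\ip{P_iy}y^2$ gives, up to a factor, the $K$-equivariant self-adjoint operator
\[
Q\mapsto\sum_i\big(\tfrac12\tr(QP_i)P_i+P_iQP_i\big)
\]
on symmetric matrices. On $V$ it is multiplication by $l+1-m\geq m+1$. On $V^\perp$ it is $Q\mapsto\sum P_iQP_i$. So any eigenvector $Q\in V^\perp$ with eigenvalue $l+1-m$ commutes with all the $P_i$. For $X$ in the Lie algebra of $K$, the matrix $[X,P_i]$ belongs to this eigenspace and is orthogonal to every such $Q$. Hence $[X,P_i]\in V$.

It follows that $K$ is covered by $H_1\times H_2$, where $H_1$ has Lie algebra $\operatorname{span}\{P_iP_j:i<j\}$ and $H_2$ is the identity component of the centralizer of the $P_i$. The group $H_1$ acts as $c$ copies of one representation. The group $H_2$ acts as two copies of $\ker(P_0-1)$, identified by $P_1$.

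If $l$ is odd, then $m=1$, and \eqref{div} forces $l=3$. So in all cases $l\not\equiv1\pmod4$, and $\pi_{2l-2}(SO(2l))=0$ by Bott periodicity. Therefore $\pi_n(SO(2l),K)$ is generated by the images of $\pi_n(SO(2l),H_i)$, $i=1,2$. By Lemma~\ref{le:even}, $d$ takes only even values. This contradicts Lemma~\ref{le:degree}.
\end{proof}

\section{Products of three or more spheres. The classification}

\begin{theorem}\label{te:many}
Let $F$ be a CM polynomial on a product of $k\geq3$ spheres. Then either $F$ is equivalent to {\rm(E5)}, or the product is $(\s^7)^k$ or $(\s^7)^{k-1}\times\s^4$.
\end{theorem}
\begin{proof}
\emph{Step 1: if three factors have the same dimension $n$, then $n\in\{3,7\}$.} Passing to a slice, let $k=3$, and suppose $n\neq7$. By Theorem~\ref{te:equal}, each slice in two variables is equivalent to (E1), (E2) or (E4). So one of its two focal sets contains the graph of an isometry. Among the three pairs of variables, two have such a graph in the focal set of the same sign. Say that these are $(x_1,x_3)$ and $(x_2,x_3)$, with sign $+$.

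We get $\gamma_1,\gamma_2\in\pi_n(M_+)$ whose projections have degrees $(1,0,\pm1)$ and $(0,1,\pm1)$. The Whitehead product $[\gamma_1,\gamma_2]$ vanishes in the product of the first two spheres. By Lemma~\ref{le:bundle} it comes from the fibre, which is null-homotopic in the third sphere. But its third projection is, up to sign, the Whitehead square of the identity. By (T2), $n=3$.

\emph{Step 2: different dimensions.} Suppose that the dimensions are not all equal. By Theorem~\ref{te:different}, $m_\pm=n-1$ for some $n\in\{2,4,8\}$. Each factor is then $\s^n$, with degree $1$, or $\s^{2n-1}$, with degree $2$, and both occur.

Let $n\geq4$, and suppose that $\s^n$ occurs twice. A slice on $\s^{2n-1}\times\s^n\times\s^n$ has the form $\ip{A(x)z}y$, with $A:\RP^{2n-1}\to O(n+1)$. For fixed $z$, the map $x\mapsto A(x)z$ is a Hopf map. Its fibres are linear subspaces $\RP^{n-1}$, so it pulls $v$ back to $a^n$. It lifts to $U\s^n$ by $(A(x)z,A(x)z')$, where $z'\perp z$. By \eqref{ev}, $e$ pulls back to $a^{n-1}$ and $a^{2n-2}=0$, which is false. So $\s^n$ occurs only once. For $n=4$ this leaves $(\s^7)^{k-1}\times\s^4$.

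For $n=8$ there would be a slice $\sum z_i\ip{P_i(x)y}y$ on $\s^{15}\times\s^{15}\times\s^8$, where $P_0(x),\dots,P_8(x)$ is a Clifford system on $\R^{16}$. Such systems form two $O(16)$-orbits, with stabilizer $\pm1$. So the slice is $\pm\ip{h(A(x)y)}z$ for a continuous $A:\s^{15}\to O(16)$. For fixed $y$, the map $x\mapsto h(A(x)y)$ is a Hopf map, and so has Hopf invariant $\pm1$. Then $x\mapsto A(x)y$ has degree $\pm1$, contradicting (T2).

\emph{Step 3: all factors are $\s^2$ or $\s^3$.} Then $m_+=m_-\in\{1,2\}$. Recall that the elements of $O(4)$ are the maps $y\mapsto pyp'$ and $y\mapsto p\bar yp'$, with $p,p'\in\s^3$.

If $m_\pm=2$, all factors are $\s^3$ and $F=\ip{\psi(x_1,\dots,x_{k-1})}{x_k}$, where $\psi$ is an isometry in each variable. We show by induction that any such $\psi$ is a product of isometric images of its variables, in some order. Let $y$ be the last variable. Replacing $y$ by $\bar y$ if necessary, and using simple connectivity, write $\psi=p\,y\,p'$, where $p,p'$ are continuous maps of the other variables into $\s^3$. By Hurwitz's theorem, a norm-preserving bilinear product on $\R^4$ is the quaternion product up to three isometries. So, when just one other variable moves, one of $p,p'$ is constant and the other is an isometry. By continuity, which is which does not depend on the values of the remaining variables. Thus $p$ and $p'$ depend on disjoint sets of variables, and induction applies to both. Hence $F$ is equivalent to $\operatorname{Re}(x_1\cdots x_k)$.

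If $m_\pm=1$, we show for all $k\geq1$ that $F$ is equivalent to $\ip{q\alpha\bar q}\beta$, allowing $q=1$. We use induction on the number of factors $\s^3$. If there are none, then $k\leq2$ by Step 1 and the claim is clear. Otherwise let $y\in\s^3$ be a variable. The CM quadrics on $\s^3$ are the forms $\ip{y\alpha'\bar y}{\beta'}$, with $(\alpha',\beta')\in\s^2\times\s^2$ unique up to a common sign. So $F$ has this form, where $\alpha',\beta'$ are continuous maps of the other variables.

By Theorems~\ref{te:different} and~\ref{te:equal}, the slice in $y$ and one other variable $x$ is equivalent to $\ip{h(y)}x$ or $\ip{h(y)}{h(x)}$. So one of $\alpha',\beta'$ is constant in $x$, and the other is an isometry or a Hopf map. As before, $\alpha'$ and $\beta'$ depend on disjoint sets of variables. With a new variable $z\in\s^2$, both $\ip{\alpha'}z$ and $\ip{\beta'}z$ are CM polynomials with fewer factors $\s^3$. By induction, after orthogonal changes of the variables, $\alpha'=q_1\alpha\bar q_1$ and $\beta'=q_2\beta\bar q_2$. So $F=\ip{q\alpha\bar q}\beta$ with $q=\bar q_2yq_1$.
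\end{proof}

Theorems~\ref{te:algebraic}--\ref{te:many} together give the classification.

\begin{corollary}\label{co:main}
Let $N$ be a product of round spheres of dimensions at least $2$ and arbitrary radii. A connected hypersurface of $N$ is isoparametric if and only if, up to isometries of the factors and their order, it is an open subset of $M'\times N'$, where $N'$ is the product of some of the factors and $M'$ is one of the following:
\begin{enumerate}
\item an isoparametric hypersurface of one sphere;
\item a regular level of one of {\rm(E1)--(E5)};
\item a regular level of a CM polynomial on $(\s^7)^k$ or $(\s^7)^k\times\s^4$, $k\geq2$.
\end{enumerate}
The last case does not occur if at most one factor has dimension $7$.
\end{corollary}

\begin{corollary}
Every locally homogeneous hypersurface of $N$ appears in Corollary~\ref{co:main}. If all factors have dimension $2$ or $3$, the three conditions of the introduction are equivalent. If all have dimension $2$, then $M'$ is a circle in $\s^2$ or a level of $\ip xy$ in $\s^2\times\s^2$.
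\end{corollary}
\begin{proof}
Let $M$ be locally homogeneous. The mean curvature of a nearby parallel hypersurface takes at most two values, according as the congruences preserve or reverse the normal. So it is locally constant, and $M$ is isoparametric. The rest follows from Corollary~\ref{co:main}, since the isoparametric hypersurfaces of $\s^2$ and $\s^3$ and the levels of (E5) are homogeneous, and in these dimensions (E1)--(E3) are instances of (E5), allowing $q=1$.
\end{proof}

\end{document}
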